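\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts}
\newcommand{\Ro}{{\mathbb R}}
\newcommand{\dd}{{\rm d}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{The exponential families that are stable under reduction
of the number of degrees of freedom}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all exponential families of energy-dependent distributions of an ideal gas
that keep their form when a subsystem is integrated out. The density of states may be any measure
without a gap above the ground state. The statistics are twice continuously differentiable,
and one of them increases with energy.
There are exactly seven such families: the Boltzmann-Gibbs family, the two classes of Vignat and Naudts,
two stretched exponential classes and two further classes with a cutoff.
Consequences for Tsallis' thermostatistics are discussed.
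\end{abstract}

\section{Introduction}

This paper classifies the exponential families of distributions of an ideal gas
which depend only on total energy and which are mapped into themselves when
degrees of freedom are eliminated.

Vignat and Naudts \cite{VN05} gave two such classes for the gas with kinetic energy
$\frac12m|v|^z$ per degree of freedom. One has algebraic tails and the other has a cutoff.
In both, reduction changes only an exponent (see also \cite{MT01}).
Vignat and Plastino \cite{VP06} showed that, for $z=2$, a spherically symmetric system belongs to
these classes as soon as one of its subsystems does.
Kano \cite{KY94} proved that the spherical densities which are consistent in all dimensions are the
scale mixtures of Gaussians, and the closure of superstatistics \cite{BC03} under reduction
is treated in \cite{DS25}. These last results concern an infinite-dimensional
set of distributions, which contains none with a cutoff. They do not say when the marginals keep a fixed
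functional form. In statistics, the normal, gamma and inverse Gaussian laws are singled out by
exactness of the saddlepoint approximation, a property tied to reproduction under averaging of
independent samples \cite{DH80,BJ85}. That is a different condition from the one studied here.

One may therefore ask whether the list of \cite{VN05} is complete, and what replaces it for other gases.
We answer both questions for exponential families with any finite number of parameters.
Neither the density of states nor the form of the distributions is prescribed, and no thermodynamic limit is assumed.
For the gas of \cite{VN05} the two known classes are the only alternatives to the Maxwell distribution.
Among all other gases without a gap, essentially two more types admit alternatives, and each has two of them.
One of these is the two-dimensional gas with a fluctuating number of particles.
The integrals behind the four additional classes are classical. The main contribution
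is the proof, new to our knowledge, that nothing else occurs.

The seven classes are constructed in the next section.
Section 3 states the theorem and shows that a stable class has only one parameter.
In Section 4 large values of this parameter are used to reduce the problem to three cases,
which are solved in Section 5.
Section 6 deals with non-extensive thermostatistics.
The last section discusses the assumptions.

\section{Seven families of probability distributions}

Consider $n$ identical non-interacting subsystems with states $\xi_1,\dots,\xi_n$ and
total energy $H_n=\sum_iH_1(\xi_i)$, where $H_1\ge0$. A subsystem can be a degree of freedom, a particle, or
a cell of the container. Its density of states $\mu$ is the image under $H_1$ of the a priori measure on its states.
Its partition function is $Z(\beta)=\int e^{-\beta t}\mu(\dd t)$.
If the probability density is $f(H_n)$, then integrating out $\xi_n$ gives the density $(Tf)(H_{n-1})$, with
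\begin{equation}
(Tf)(E)=\int_{[0,\infty)}f(E+t)\,\mu(\dd t).
\end{equation}
We look for classes of functions $f_s$ such that
\begin{equation}
Tf_s=c(s)\,f_{\sigma(s)}.
\label{stab}
\end{equation}

Three densities of states play a role. With $\alpha,\lambda>0$ they are
\begin{align}
\mu^{\rm P}_\alpha(\dd t)&=\frac{t^{\alpha-1}}{\Gamma(\alpha)}\dd t,&Z(\beta)&=\beta^{-\alpha},\\
\mu^{\rm S}_\lambda(\dd t)&=\delta_0(\dd t)+\sum_{k\ge1}\frac{\lambda^kt^{k-1}}{k!\,(k-1)!}\dd t,&Z(\beta)&=e^{\lambda/\beta},\\
\mu^{\rm L}_\lambda(\dd t)&=\sqrt{\lambda/\pi}\;t^{-3/2}e^{-\lambda/t}\dd t,&Z(\beta)&=e^{-2\sqrt{\lambda\beta}}.
\end{align}
The first, with $\alpha=1/z$, belongs to the gas of \cite{VN05}.
The second describes a cell that holds any number $k$ of free particles in two dimensions.
Indeed, one particle has density of states $\lambda\,\dd t$, and $k$ of them carry the Gibbs factor $1/k!$.
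Reduction then means that a part of the volume is discarded.
The third is L\'evy's stable law of index $1/2$ \cite{FW71}.

The following table lists solutions of (\ref{stab}), valid for large $s$.
Here $j\in\{0,1\}$ and $E_*\ge0$.
When $x=g-E$ the function $f_s$ is zero for $E\ge g$.
\begin{equation}
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c|c|c}
&f_s&x&\mu&\sigma&c\\ \hline
{\rm B}&e^{-sx}&E&\text{any with }Z(s)<\infty&s&Z(s)\\
{\rm P}_+&x^{-s}&E_*+E&\mu^{\rm P}_\alpha&s-\alpha&\frac{\Gamma(\sigma)}{\Gamma(s)}\\
{\rm P}_-&x^{s}&g-E&\mu^{\rm P}_\alpha&s+\alpha&\frac{\Gamma(s+1)}{\Gamma(\sigma+1)}\\
{\rm S}_j&x^{(j-1)/2}e^{-s\sqrt x}&E_*+E&\mu^{\rm S}_\lambda&\sqrt{s^2-4\lambda}&(s/\sigma)^j\\
{\rm L}_j&x^{-j-1/2}e^{-s/x}&g-E&\mu^{\rm L}_\lambda&(\sqrt s+\sqrt\lambda)^2&(\sigma/s)^{j/2}
\end{array}
\label{table}
\end{equation}
The first line is obvious. The classes ${\rm P}_\pm$ are those of \cite{VN05} and follow from Euler's beta integral.
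The last two lines follow from the classical formula
\begin{equation}
\int_0^\infty e^{-\beta x}x^{-j-1/2}e^{-s/x}\dd x=\sqrt\pi\,s^{-j/2}\beta^{(j-1)/2}e^{-2\sqrt{s\beta}}.
\label{lap}
\end{equation}
For ${\rm L}_j$, the operator $T$ is a convolution in $x$, so it multiplies (\ref{lap}) by $e^{-2\sqrt{\lambda\beta}}$.
For ${\rm S}_j$, exchange $x$ and $\beta$ in (\ref{lap}) to obtain
\begin{equation}
x^{(j-1)/2}e^{-s\sqrt x}=\frac{(s/2)^j}{\sqrt\pi}\int_0^\infty e^{-\beta x}\beta^{-j-1/2}e^{-s^2/4\beta}\dd\beta .
\label{mix}
\end{equation}
Now $T$ multiplies the integrand by $e^{\lambda/\beta}$, which replaces $s^2$ by $s^2-4\lambda$.
Formula (\ref{lap}) also exhibits a duality. The Laplace transform sends ${\rm L}_j$ to ${\rm S}_j$,
just as it sends ${\rm P}_-$ to ${\rm P}_+$.

As an example, ${\rm S}_1$ yields for all $n$ the normalized densities
\begin{equation}
p_n(E)=\frac{s_0}{s_n}\exp\left(s_0\sqrt{E_*}-s_n\sqrt{E_*+E}\right),\qquad s_n=\sqrt{s_0^2+4n\lambda},
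\label{pn}
\end{equation}
with $s_0>0$. They satisfy $Tp_n=p_{n-1}$.
By (\ref{mix}) they are mixtures of Gibbs states with an inverse Gaussian distribution of $\beta$.
Tails of this kind are known in superstatistics \cite{TB05}.
For ${\rm L}_j$ one has instead $\sqrt{s_n}=\sqrt{s_0}-n\sqrt\lambda$, so that $n$ is bounded, as it is for ${\rm P}_-$.

\section{Completeness of the list}

Let $0<g\le\infty$ and $d\ge1$. Consider the exponential family
\begin{equation}
f_{\bf s}(E)=A(E)\exp\big(-{\bf s}\cdot{\bf V}(E)\big),\qquad 0<E<g,
\end{equation}
with ${\bf V}=(V_1,\dots,V_d)$, and put $f_{\bf s}=0$ for $E\ge g$. We make two assumptions.
\begin{itemize}
\item[(A1)] The measure $\mu$ is finite on bounded sets and has no gap: $\mu((0,\epsilon))>0$ for all $\epsilon>0$.
\item[(A2)] The functions $A>0$ and $V_i$ are $C^2$ on $(0,g)$, the functions $1,V_1,\dots,V_d$
are linearly independent, and $V_1'>0$.
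\end{itemize}
The family is called \emph{stable} if, for each ${\bf s}$ in some non-empty open set $\Omega\subset\Ro^d$,
there are $c\in(0,\infty)$ and $\boldsymbol\sigma\in\Ro^d$ with $Tf_{\bf s}=cf_{\boldsymbol\sigma}$ on $(0,g)$.
No regularity of $c$ or $\boldsymbol\sigma$ is required, and $\mu$ may have atoms or a singular part.

Some modifications are trivial. One can multiply $A$ and $\mu$ by positive constants.
For $d=1$ one can reparametrize the family by $V\to k_1V+k_2$ with $k_1>0$, or by $A\to Ae^{-kV}$.
Finally, stability is unaffected by the tilt
\begin{equation}
A(E)\to e^{-\gamma E}A(E),\qquad\mu(\dd t)\to e^{\gamma t}\mu(\dd t).
\label{tilt}
\end{equation}

\medskip\noindent{\bf Theorem.}
{\it Assume (A1) and (A2). The family is stable if and only if $d=1$ and, up to trivial modifications,
the family and the restriction of $\mu$ to $[0,g)$ form one of the seven entries of table (\ref{table}).}
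\medskip

Sufficiency was shown in Section 2. The proof of necessity takes the rest of this section and the next two.

Let $K_E$ be the image of the measure $A(E+t)A(E)^{-1}\mu(\dd t)$, $0\le t<g-E$, under the map
$t\mapsto{\bf y}={\bf V}(E+t)-{\bf V}(E)$. Stability says that
\begin{equation}
\int e^{-{\bf s}\cdot{\bf y}}K_E(\dd{\bf y})=\frac{Tf_{\bf s}(E)}{f_{\bf s}(E)}
=c\,e^{({\bf s}-\boldsymbol\sigma)\cdot{\bf V}(E)},\qquad{\bf s}\in\Omega .
\label{aff}
\end{equation}
Kernels with this property are called affine in probability theory \cite{DFS03}.
A Laplace transform which is finite on an open set determines the measure. Hence
\begin{equation}
\sum_{i=0}^d{\bf V}(E_i)=\sum_{i=0}^d{\bf V}(E_i')\quad\Longrightarrow\quad
K_{E_0}*\dots*K_{E_d}=K_{E_0'}*\dots*K_{E_d'}.
\label{conv}
\end{equation}

Put ${\bf r}(E)={\bf V}'(E)/V_1'(E)$. For ${\bf u}\in\Ro^d$ let $\rho={\bf u}\cdot{\bf r}$.
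With respect to the measure $K_{E_0}*\dots*K_{E_d}$ one has
\begin{equation}
\lim_{\epsilon\downarrow0}\ \operatorname*{ess\,sup}_{0<y_1<\epsilon}\frac{{\bf u}\cdot{\bf y}}{y_1}=\max_i\rho(E_i).
\label{slope}
\end{equation}
Indeed, ${\bf y}$ is a sum of increments ${\bf V}(E_i+t_i)-{\bf V}(E_i)$, and $y_1<\epsilon$ forces all $t_i$ to be small.
By Cauchy's mean value theorem, ${\bf u}\cdot{\bf y}/y_1$ is then a weighted average of values of $\rho$ at points near the $E_i$.
The weights are the increments of $V_1$. By (A1), the event that one prescribed $t_i$ is small and positive,
while the others are much smaller, has positive measure. This proves (\ref{slope}).

Suppose now that $d\ge2$. The curve ${\bf r}$ is continuous, has first coordinate 1, and spans $\Ro^d$ by (A2).
Choose $E_1,\dots,E_d$ such that the ${\bf r}(E_i)$ form a basis.
One can arrange that some ${\bf r}(E_0)$ lies outside their convex hull.
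To see this, take ${\bf r}(\tilde E)$ different from ${\bf r}(E_1)$ but very close to it, which is possible because the curve is connected.
If it lies outside the hull, put $E_0=\tilde E$. Otherwise let $\tilde E$ replace $E_1$, and let $E_0$ be the old $E_1$.

There is then a vector ${\bf u}$ with $\rho(E_0)>\rho(E_i)$ for all $i\ge1$.
Move $E_0$ towards $E_1$ as long as $\rho(E_0)$ does not change. After this, there are points
$E_0'$ arbitrarily close to $E_0$ with $\rho(E_0')\ne\rho(E_0)$.
The inverse function theorem gives $E_1',\dots,E_d'$ close to $E_1,\dots,E_d$ such that the two sums in (\ref{conv}) agree.
The two convolutions are then equal, and (\ref{slope}) yields $\rho(E_0')=\rho(E_0)$.
This contradiction shows that $d=1$.

\section{Large values of the parameter}

From now on we use $v=V(E)$ as the variable and write $K_v$ for $K_E$. This measure is carried by $[0,\infty)$.
Fix $s_1\in\Omega$. The Laplace transform $L_v(s)$ of $K_v$ is positive and analytic for $s>s_1$.
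That $\ln L_v(s)$ is affine in $v$ is a linear relation between its values at any three points $v$.
This relation extends by analyticity. Hence (\ref{stab}) holds for all $s>s_1$, in the form
\begin{equation}
L_v(s)=c(s)e^{\delta(s)v},\qquad\delta(s)=s-\sigma(s),
\label{L}
\end{equation}
with $c$ and $\sigma$ analytic.

Let $\av\cdot$ denote the average with respect to the probability measure $e^{-sy}K_v(\dd y)/L_v(s)$,
and let $\av\cdot_\eta$ be the same integral restricted to $y\le\eta$.
By (\ref{L}) all cumulants of $y$ are affine in $v$. So $\av{y^k}$ is a polynomial in $v$ of degree at most $k$, and
\begin{equation}
m(s,v)\equiv\av y=(\sigma'(s)-1)v-c'(s)/c(s)>0.
\label{m}
\end{equation}

The function $V$ is not bounded above. Indeed, if it had a finite supremum $v^*$, then the variance of $y$ would be an affine
function of $v$ bounded by $(v^*-v)^2$. It would vanish identically, which contradicts (A1).
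Thus $v$ ranges over an interval $(v_0,\infty)$, and (\ref{m}) implies $\sigma'\ge1$.

Now fix $v$ and $\eta>0$, and let $s\to\infty$.
By (A1), for every $\epsilon>0$ both $L_v(s)$ and $m(s,v)$ are bounded below by a positive multiple of $e^{-\epsilon s}$.
Since $L_v(s_1)$ is finite, it follows that for every $N$
\begin{equation}
\av{e^{Ny}1_{y>\eta}}=O(e^{-\eta s/2}).
\label{tail}
\end{equation}
This has three consequences. First, $m\to0$, so that $\sigma'\to1$ by (\ref{m}).
Second, exponentially small terms are $o(m/s)$.
Third, since (\ref{tail}) holds for arbitrarily small $\eta$, every $C^1$ function $\phi$ satisfies
\begin{equation}
\av{\phi(v+y)}_\eta=\phi(v)+(\phi'(v)+o(1))\,m(s,v).
\label{lin}
\end{equation}

Next we use that $T$ commutes with translations of the energy. Introduce the $C^1$ functions
\begin{equation}
a(v)=A'(E)/A(E),\qquad b(v)=V'(E)>0,\qquad\phi_s=sb-a,
\end{equation}
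so that $f_s'=-\phi_sf_s$. Formal differentiation of (\ref{stab}) with respect to $E$ gives
\begin{equation}
\av{\phi_s(v+y)}=\phi_{\sigma(s)}(v).
\label{exact}
\end{equation}
This identity is valid for large $s$ whenever $|a|+|b|=O(e^{kv})$ as $v\to\infty$, for some $k\ge0$.
Indeed, take a smooth $\chi$ equal to 1 on $(-\infty,0]$ and to 0 on $[1,\infty)$, and put $F_R=\chi(V-R)f_s$.
Then $(TF_R)'=T(F_R')$. For large $R$, both $|F_R-f_s|$ and $|F_R'-f_s'|$ are at most a constant times $e^{-R}f_{s-k-1}$.
The function $Tf_{s-k-1}$ is continuous by (\ref{stab}). So the limit $R\to\infty$ is locally uniform, and (\ref{exact}) follows.

No growth bound is known yet, so we first need a truncated version of (\ref{exact}).
Let $h=e^{-\eta s/4}$. By (\ref{stab}),
\[
\frac{Tf_s(E+h)}{Tf_s(E)}=1-h\phi_\sigma(v)+O(s^2h^2).
\]
Split the integral $Tf_s(E+h)$ according to whether $y=V(E+t)-v$ exceeds $\eta$.
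The part $y\le\eta$ contributes
\[
\av1_\eta-h\av{\phi_s(v+y)}_\eta+O(s^2h^2)
\]
to the ratio. The other part contributes at most
\[
\frac{e^{-(s-s_1)(v+\eta)}\,Tf_{s_1}(E+h)}{A(E)e^{-sv}L_v(s)}=O(e^{-\eta s/2}).
\]
Therefore $\av{\phi_s(v+y)}_\eta-\phi_\sigma(v)$ is exponentially small. Applying (\ref{lin}) to $a$ gives
\begin{equation}
s\av{b(v+y)}_\eta-\sigma b(v)=(a'(v)+o(1))\,m(s,v).
\label{second}
\end{equation}
Applying it to $b$ as well gives
\begin{equation}
(b'(v)+o(1))\,s\,m(s,v)=-\delta(s)b(v).
\label{first}
\end{equation}

The last relation determines $b$. Suppose that $b'(v_1)\ne0$ for some $v_1$, and put $\ell_s(v)=m(s,v)/m(s,v_1)$.
This function is affine, non-decreasing and positive on $(v_0,\infty)$, and it equals 1 at $v_1$.
Its slope is therefore bounded uniformly in $s$. From (\ref{first}),
\[
(b'(v)+o(1))\,\ell_s(v)=b(v)\left(\frac{b'(v_1)}{b(v_1)}+o(1)\right).
\]
Hence $b'$ has no zeros, and $\ell_s$ converges to a positive non-decreasing affine function $\ell$
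for which $\ell b'/b$ is a non-zero constant.
Either $\ell=1$, or $\ell(v)=v/v_1$ after a constant has been added to $V$.
Three cases remain.
\begin{itemize}
\item[(i)] $b$ is constant.
\item[(ii)] $b=Ce^{pv}$ with $p\ne0$, and $m(s,v)/m(s,v_1)\to1$.
\item[(iii)] $b=Cv^p$ with $p\ne0$ and $v_0\ge0$. In this case $\sigma'>1$ for large $s$, and
$m(s,v)=(\sigma'-1)(v+o(1))$.
\end{itemize}

\section{Solution of the three cases}

We will use that the tilt (\ref{tilt}) changes $a$ by a constant and leaves $K_v$ unchanged.
The modification $A\to Ae^{-kV}$ changes $a$ by a multiple of $b$, and shifts $s$ and $\sigma$ by the same amount.
All of the above remains valid under these operations.

\subsection*{Case (i)}

One may take $V=E$, so that $g=\infty$. The density of $K_v$ with respect to $K_{v_1}$ tends to 1 as $y\to0$.
Together with (\ref{tail}) this gives $m(s,v)/m(s,v_1)\to1$.
Relation (\ref{second}) reads $\delta(s)=(a'(v)+o(1))m(s,v)$, so $a'$ is constant.
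Now (\ref{exact}) applies and gives $\delta(s)=a'm(s,v)$.

If $a'\ne0$, then $m$ does not depend on $v$. So $\sigma'=1$ by (\ref{m}), and $\delta$ and $m$ are constant.
This is impossible because $0<m\to0$. Hence $A$ is an exponential function, and the class is B.

\subsection*{Case (ii)}

After an affine change of $V$ one has $p=\pm1$, $b=e^{pv}$ and $V=-p\ln x$.
Because $V$ is unbounded, $x=E_*+E$ with $g=\infty$ if $p=-1$, and $x=g-E$ if $p=1$.
By (\ref{L}),
\[
\av{e^{py}}=\frac{L_v(s-p)}{L_v(s)}=B(s)e^{\zeta(s)v},\qquad\zeta(s)=\delta(s-p)-\delta(s)\to0 .
\]
So (\ref{second}) shows that $e^{-pv}a'(v)$ is a pointwise limit of functions of the form
$k_1(s)+k_2(s)(e^{\zeta v}-1)/\zeta$, where the fraction means $v$ if $\zeta=0$.
Convergence at two points implies that $k_1$ and $k_2$ converge. The limit is therefore affine in $v$.
After trivial modifications, $a(v)=a_1ve^{pv}$.

The exact identity (\ref{exact}) becomes
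\[
B(s)e^{\zeta(s)v}\,\big[s-a_1v-a_1m(s-p,v)\big]=\sigma(s)-a_1v .
\]
The bracket is affine in $v$, and the right hand side is affine and not identically zero. Hence $\zeta(s)=0$ for large $s$.
Thus $\delta$ is periodic. Since $\delta'\to0$, it is constant, and $m$ does not depend on $v$.
The coefficient of $v$ now gives $a_1B=a_1$.
But $B=\av{e^{py}}\ne1$, because $y$ is non-negative and not almost surely zero.
So $a_1=0$ and $A$ is constant.

It remains to find $\mu$. As $\delta$ is constant, (\ref{L}) shows that $e^{-\delta v}K_v$ does not depend on $v$.
Moreover $y=-p\ln(1-pt/x)$ is an increasing function of $t/x$.
Put $M(t)=\mu([0,t])$ and $\alpha=-p\delta$. Then $x^{-\alpha}M(xu)$ does not depend on $x$, for each $u>0$
(with $u<1$ if $p=1$). So $t^{-\alpha}M(t)$ is locally constant on $(0,g)$, hence constant, and $\alpha>0$ by (A1).
The class is ${\rm P}_+$ or ${\rm P}_-$.

\subsection*{Case (iii)}

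Choose the unit of energy such that $b=v^p$. This does not affect the form of the table.
From (\ref{first}) one obtains $s\delta'/\delta\to1/p$. Hence
\begin{equation}
m(s,v)=s^{-\nu+o(1)},\qquad\nu=1-1/p .
\label{rate}
\end{equation}
Since $m\to0$, one has $\nu\ge0$. This means that $p<0$ or $p\ge1$.

\paragraph{The form of $a$.}
If $p\ne1$, choose $0<\epsilon<\min(1,\nu)$ and an integer $N>1/\epsilon$. By (\ref{rate}),
\[
\ln\av{e^{sy/2}}=\int_{s/2}^sm(u,v)\,\dd u=o(s^{1-\epsilon}).
\]
By Markov's inequality the probability that $y>s^{-\epsilon}$ then decays faster than any power of $s$.
Consequently $\av{y^{N+1}}_\eta=o(m/s)$, and Taylor's formula gives
\[
\av{(v+y)^p}_\eta=\sum_{k=0}^N\binom pkv^{p-k}\av{y^k}+o(m/s).
\]
For $p=1$ this holds trivially with $N=1$.
The sum equals $v^p$ times a polynomial in $1/v$ of degree at most $N$.
Insert it in (\ref{second}) and divide by $(\sigma'-1)v^p$.
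Then $v^{1-p}a'(v)$ is a pointwise limit of such polynomials, and so it is one of them.
After trivial modifications,
\begin{equation}
\phi_s(v)=sv^p-\sum_{k=1}^Na_kv^{p-k},
\label{phi}
\end{equation}
where a term $v^0$, if it occurs, stands for $\ln v$. In particular (\ref{exact}) is valid.

\paragraph{The form of $\sigma$.}
Fix a large $s$ and let $v\to\infty$. Put $w=v+y$. All cumulants of $w$ are $O(v)$, and its mean is $\sigma'v+O(1)$.
So $w/v\ge1$ converges in probability to $\sigma'$, with bounded moments of every order.
Dividing (\ref{exact}) by $v^p$ gives
\begin{equation}
s\,\sigma'(s)^p=\sigma(s).
\label{ode}
\end{equation}
For $p=1$ this makes $\sigma'$ constant, which contradicts $1<\sigma'\to1$. Hence $\nu>0$ and
\begin{equation}
\sigma(s)^\nu=s^\nu+h .
\label{sig}
\end{equation}
The constant $h$ has the sign of $p$, because $\sigma'>1$.

\paragraph{A functional equation.}
Relations (\ref{L}) and (\ref{exact}) can be written as
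\begin{equation}
\int e^{-uw}K_v(\dd y)=c(u)e^{-\sigma(u)v},\qquad
\int\phi_s(w)e^{-sw}K_v(\dd y)=c(s)\phi_{\sigma(s)}(v)e^{-\sigma(s)v}.
\label{pair}
\end{equation}
For each real $q$, the function $w^q$ is the Laplace transform of a tempered distribution carried by $[0,\infty)$,
which equals $\theta^{-q-1}/\Gamma(-q)$ on $\theta>0$. The same is true of $\ln w$, with $-1/\theta$ \cite{GS64}.
So $\phi_s$ is the Laplace transform of a distribution $k_s$ with
\[
k_s(\theta)=\theta^{-p-1}\big(q_0s+Q(\theta)\big)\quad\text{for }\theta>0,\qquad q_0=1/\Gamma(-p).
\]
Here $Q$ is a polynomial with $Q(0)=0$. Its coefficient of $\theta^k$ is $-a_k/\Gamma(k-p)$, or $a_p$ if $k=p$.

The distribution $k_s$ is a derivative of finite order of a continuous function of polynomial growth, carried by $[0,\infty)$.
Its action can therefore be interchanged with the integration over $K_v$, and (\ref{pair}) gives
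\[
\int k_s(u-s)\,c(u)e^{-\sigma(u)v}\,\dd u=c(s)\int k_{\sigma(s)}(\omega-\sigma(s))\,e^{-\omega v}\,\dd\omega .
\]
Substitute $\omega=\sigma(u)$ on the left. Both sides are then Laplace transforms in $v$, for $v>v_1$, of
distributions which are tempered after multiplication by $e^{-\omega v_1}$.
Indeed, $c(u)e^{-\sigma(u)v_1}$, $\sigma'(u)$, $1/\sigma'(u)$ and all their derivatives are bounded for $u\ge s$,
by (\ref{pair}) and (\ref{sig}). The two distributions must coincide. With the notations
\[
R(s,u)=q_0s+Q(u-s),\qquad D(s,u)=\frac{\sigma(u)-\sigma(s)}{u-s}
\]
this means that
\begin{equation}
c(u)\,R(s,u)=c(s)\,\sigma'(u)\,D(s,u)^{-p-1}R(\sigma(s),\sigma(u)).
\label{fe}
\end{equation}
The equation is obtained for $u>s$. By analyticity it holds for all large $s$ and $u$, in either order.
Note that $D\to1$ if one of its arguments tends to infinity while the other is fixed.

\paragraph{The stretched exponentials.}
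Assume that $R$ is not identically zero.

If $Q=0$, then the limit $u\to\infty$ in (\ref{fe}) shows that $c(s)$ is proportional to $s/\sigma(s)$.

If $Q\ne0$, the same limit shows that $c$ is constant. Next let $s\to\infty$ at fixed $u$.
Unless $Q(\theta)=q_0\theta$, the polynomial $R(\cdot,u)$ has positive degree and a leading coefficient
independent of $u$. The limit would then give $\sigma'(u)=1$, which is false. Hence $Q(\theta)=q_0\theta$ and $R=q_0u$.

In both situations (\ref{fe}) and (\ref{ode}) reduce to
\[
D(s,u)^{p+1}=\sigma'(u)\sigma(u)/u=\sigma'(u)^{p+1}.
\]
Letting $s\to\infty$ gives $\sigma'(u)^{p+1}=1$, so $p=-1$.
Then $q_0=1$, and $a=0$ or $a=-v^{-2}$ respectively.
From $\dd E=v\,\dd v$ one finds $V=\sqrt{2x}$ with $x=E_*+E$ and $g=\infty$.
From $\dd\ln A/\dd v=a/b$ one finds that $A$ is proportional to $1$ or to $x^{-1/2}$.
Also $\sigma^2=s^2+h$ with $h<0$.

After rescaling $V$, the functions $f_s$, $\sigma$ and $c$ are those of ${\rm S}_1$ or ${\rm S}_0$, up to constant factors in $f_s$ and $c$.
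By (\ref{L}) they determine every $K_v$, and hence $\mu$ on $[0,g)$. So $\mu$ is a multiple of $\mu^{\rm S}_\lambda$.

\paragraph{The classes with a cutoff.}
Assume finally that $R=0$. Then $q_0=0$, so $p$ is an integer with $p\ge2$, and $a_k=0$ for $k\ge p$.
Thus $\phi_s$ is a polynomial. Introduce the differential operator
\[
{\cal D}=s(-\partial_s)^p-\sum_{k=1}^{p-1}a_k(-\partial_s)^{p-k}.
\]
Equations (\ref{pair}) state that
\begin{equation}
{\cal D}\,[c\cdot(\psi\circ\sigma)]=c\cdot({\cal D}\psi)\circ\sigma
\label{op}
\end{equation}
for $\psi(u)=e^{-uv}$. This is a polynomial identity in $v$, so (\ref{op}) holds for every smooth $\psi$.
Comparison of the coefficients of $\psi^{(p-1)}$ gives, with the help of (\ref{ode}),
\[
p\,\frac{c'}c+\binom p2\frac{\sigma''}{\sigma'}=a_1\left(\frac{\sigma'}\sigma-\frac1s\right).
\]
Since $\sigma'=(\sigma/s)^{1/p}$, it follows that $c$ is proportional to $(\sigma/s)^\kappa$ for some real $\kappa$.
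Because $h>0$, this expression and (\ref{sig}) define analytic functions on all of $s>0$.
So (\ref{op}) extends to $s>0$.

The point $\sigma(0)=h^{1/\nu}>0$ is an ordinary point of ${\cal D}$. For each $i=0,\dots,p-1$ there is therefore
an analytic solution of ${\cal D}\psi=0$ with a zero of exact order $i$ at $\sigma(0)$.
By (\ref{op}), $c\cdot(\psi\circ\sigma)$ is a solution near $s=0$.
It equals $s^{i\nu-\kappa}$ times a convergent power series in $s^\nu$ with non-zero constant term.
On the other hand,
\[
{\cal D}s^\omega=(-1)^p\,\omega(\omega-1)\cdots(\omega-p+2)\,(\omega-p+1+a_1)\,s^{\omega-p+1}+O(s^{\omega-p+2}).
\]
The $p$ distinct numbers $i\nu-\kappa$ must be roots of the leading coefficient, so that
\[
\{i\nu-\kappa:\ 0\le i\le p-1\}=\{0,1,\dots,p-2\}\cup\{p-1-a_1\}.
\]
For $p\ge3$ this set contains both 0 and 1. Then $1/\nu=p/(p-1)$ would be an integer, which it is not.
Hence $p=2$ and $\nu=1/2$, and $(\kappa,a_1)$ equals $(0,\frac12)$ or $(\frac12,\frac32)$.

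From $\dd E=v^{-2}\dd v$ one finds $V=1/x$ with $x=g-E$, and $A$ is proportional to $x^{-a_1}$.
Together with $\sqrt\sigma=\sqrt s+h$ and $c\propto(\sigma/s)^\kappa$, these are the data of ${\rm L}_0$ or ${\rm L}_1$.
As before they determine $\mu$ on $[0,g)$, where it is a multiple of $\mu^{\rm L}_\lambda$.
This ends the proof of the theorem.

\section{Non-extensive thermostatistics}

The classes ${\rm P}_+$ and ${\rm P}_-$ are the distributions of Tsallis' thermostatistics,
with $s=1/(q-1)$ and $s=1/(1-q)$ respectively.
For the gas with energy $\frac12m|v|^z$ per degree of freedom, $\mu$ is a multiple of $\mu^{\rm P}_{1/z}$.
On no interval $[0,g)$ does this agree with a tilted multiple of $\mu^{\rm S}_\lambda$ or $\mu^{\rm L}_\lambda$,
or with a multiple of some $\mu^{\rm P}_\alpha$ tilted by $\gamma\ne0$.
The theorem thus gives the converse of the result of \cite{VN05}.
For this gas, a stable family satisfying (A2) consists of Maxwell distributions or of Tsallis distributions.

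For general gases, stability does not single out the Tsallis form.
When $d=1$ and $A=1$, the family consists of the powers of one function $e^{-V}$,
known in this context as its escort distributions.
Stability then means that the marginal of an escort is again an escort.
By the theorem this happens for exactly four classes: B, ${\rm P}_+$, ${\rm P}_-$ and the stretched exponential ${\rm S}_1$.

Take for instance cells of an ideal gas in $D$ dimensions with a fluctuating number of particles.
Then $Z(\beta)=\exp(\lambda\beta^{-D/2})$, and $\mu$ has an atom at zero.
The classes ${\rm P}_\pm$ and ${\rm L}_j$ are therefore excluded.
The classes ${\rm S}_j$ require that $Z(\beta)$ is proportional to $\exp(\lambda'/(\beta-\gamma))$.
So a stable family other than B exists if and only if $D=2$.
In that case (\ref{pn}) takes over the role of the Tsallis distribution.

\section{Discussion}

Under assumptions (A1) and (A2), stability under reduction fixes the number of parameters
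and the form of the distributions. Outside the Boltzmann-Gibbs case it also fixes the density of states below the cutoff.
The six non-exponential classes form three pairs under the Laplace transform.
In each pair, one class is a mixture of Gibbs states and extends to infinitely many subsystems, and the other has a cutoff.

The absence of a gap cannot be dropped. Take $\mu=\sum_{k\ge0}\lambda^k\delta_k/k!$.
By the binomial series, $f_s(E)=\Gamma(E+1)e^{-sE}$ is stable, with $e^\sigma=e^s-\lambda$.
For the same $\mu$ one can add periodic statistics to the class B, and so obtain stable families with any $d$.
Some monotonicity is needed as well. If $\mu$ is the Lebesgue measure on $[0,1]$,
then $T$ maps every function $\exp(-s\cos2\pi E)$ to a constant, which belongs to the same family.

The theorem does not cover families which are not exponential.
For instance, with $\mu^{\rm P}_\alpha$ the operator $T$ multiplies the weight of a mixture of Boltzmann factors by $\beta^{-\alpha}$.
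A log-normal weight is merely rescaled by this, so log-normal superstatistics keeps its form up to a change of the unit of energy.
A classification of such families, and of gases with a gap, is not attempted here.

\end{document}
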